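\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\B}{{\rm B}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\qdet}{{\rm qdet}\,}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Quasideterminants and degenerate eigenspaces
of Bethe subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
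\maketitle

\begin{abstract}
We show that for every $n\geq 3$ the transfer matrices of the XXX model
for $\gl(n)$ have common eigenspaces of arbitrarily large dimension in
finite-dimensional irreducible representations of the Yangian. This holds
for every regular diagonal twist and for the periodic model on singular
vectors, and it extends to $\gl(n|m)$. The perfect integrability conjecture
is therefore false for all these models.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $C$ be an invertible $n\times n$ matrix. The transfer matrices of the
XXX model with the twist $C$ generate the {\it Bethe subalgebra\/} $\B(C)$
of the Yangian $\Y(\gl(n))$. It is commutative, and Nazarov and
Olshanski~\cite{no} proved that it is maximal commutative if $C$ has simple
spectrum. One expects the eigenvalues of the transfer matrices to determine
an eigenvector up to a scalar. A precise form of this expectation is the
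{\it perfect integrability conjecture\/} of Lu~\cite{lu}. For diagonal $C$
with distinct entries, it says that $\B(C)$ acts on any finite-dimensional
irreducible Yangian module as the regular representation of a Frobenius
algebra. For $C=1$ it says the same about the subspace of singular vectors.
In particular, a cyclic vector should exist and all common eigenspaces
should be one-dimensional.

For the Gaudin models of simple Lie algebras the corresponding statement is
a theorem; see \cite{mtv:sc}, \cite{ffr}, \cite{r}, \cite{lu}. For the XXX
model it was proved by Mukhin, Tarasov and Varchenko~\cite{mtv} in the case
of irreducible tensor products of vector representations. Results for Lie
superalgebras can be found in \cite{clv}, \cite{lm} and \cite{cl}.

In this paper we disprove the conjecture for every $n\geq3$ and every twist
$C$ of either kind. Moreover, for fixed $n$ and $C$ the dimensions of the
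eigenspaces are unbounded (Theorem~\ref{thm:main}). Our modules are
irreducible tensor products of one explicit module $L$ with vector
representations. We first find equations for the spectrum
(Theorem~\ref{thm:eq}). They show that, as the evaluation parameters vary,
the spectrum sweeps out a variety with a non-Gorenstein singular point. The
degenerate eigenspace occurs at this point. We make no claim about $n=2$ or
about irreducible tensor products of evaluation modules.

As in the work of Molev and Retakh~\cite{mr} on
Casimir elements, a quantum determinant or Berezinian is a product
of quasideterminants, and each factor is a sum over closed paths. This recovers
the standard eigenvalues on a highest vector for the minors of the generator matrix
and for its inverse. From these we locate the poles of the transfer matrices
and find one simple eigenvalue. The same factorization carries the result
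over to $\gl(n|m)$ (Corollary~\ref{cor:super}).

The last step of the proof follows an idea from the theory of modular forms.
Manning~\cite{ma} computed a multiplicity by showing that self-duality
determines the class of a rank one module over a singular local ring.
Higher multiplicities at non-Gorenstein points were also found by Hellmann,
Hernandez and Schraen~\cite{hhs}.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{m} for the standard facts about Yangians. The algebra
$\Y(\gl(n))$ is generated by the coefficients of the entries of a matrix
$T(u)=[t_{ij}(u)]=1+O(u^{-1})$, subject to
\[
(u-v)\,[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\]
For $I=\{i_1<\dots<i_j\}$ let $T_I(u)$ be the principal submatrix and
$t_I(u)$ its quantum determinant. Write $|X|_{ii}=((X^{-1})_{ii})^{-1}$ for
the quasideterminant. With $I_k=\{i_1,\dots,i_k\}$ we have
\[
t_I(u)=|T_{I_1}(u)|_{i_1i_1}\,|T_{I_2}(u-1)|_{i_2i_2}\cdots
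|T_{I_j}(u-j+1)|_{i_ji_j}.
\]
Apart from its constant term, the $k$-th factor is a signed sum of monomials
in the entries of $T(u-k+1)-1$, taken over the closed paths in $I_k$ which
meet $i_k$ only at their ends; see \cite[Sections~3 and~4]{mr}. Let $\xi$ be
a highest vector, so that $t_{ij}(u)\xi=0$ for $i<j$ and
$t_{ii}(u)\xi=\la_i(u)\xi$. The last arrow of any such path of length at
least two annihilates $\xi$. Hence
\begin{equation}\label{hv}
t_I(u)\,\xi=\la_{i_1}(u)\,\la_{i_2}(u-1)\cdots\la_{i_j}(u-j+1)\,\xi.
\end{equation}
If $I$ is the complement of $\{i\}$, then
\begin{equation}\label{comat}
t_I(u)=\qdet T(u)\,\big(T(u-n+1)^{-1}\big)_{ii}.
\end{equation}
So the diagonal entries of $T(u)^{-1}$ act on $\xi$ by the series $\la'_i(u)$
determined by
\begin{equation}\label{inv}
\la'_n(u)=\frac1{\la_n(u)},\qquad
\frac{\la'_i(u)}{\la'_{i+1}(u)}=\frac{\la_{i+1}(u+n-i)}{\la_i(u+n-i)}.
\end{equation}
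Recall that $T(u)\mapsto T(-u)^{-1}$ is an automorphism of the Yangian. So is
$T(u)\mapsto g(u)T(u)$ for any scalar series $g(u)=1+O(u^{-1})$.

All Yangian modules below are finite-dimensional. A $\gl(n)$-module becomes
an {\it evaluation module at the point\/} $z$ by
$t_{ij}(u)\mapsto\delta_{ij}+E_{ij}/(u-z)$. Let $\La^k(z)$ be the one obtained
from $\La^k\C^n$, and put $V(z)=\La^1(z)$. For irreducible modules $K$ and
$K'$, let $K*K'$ be the irreducible module whose highest weight is the
componentwise product of theirs. It is a composition factor of $K\ot K'$.
The module $\La^k(z)$ is a composition factor of
$V(z)\ot\dots\ot V(z+k-1)$, and for $k=2$ the only other factor is
$V(z)*V(z+1)$. The composition factors of a tensor product do not depend on
the order of the tensor factors~\cite{k}.

Throughout the paper $C={\rm diag}(q_1,\dots,q_n)$. Either the $q_i$ are
distinct and nonzero (the {\it twisted case\/}) or $C=1$ (the
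{\it periodic case\/}). The algebra $\B(C)$ is generated by the coefficients
of the {\it transfer matrices\/}
\[
\tau_j(u)=\sum_{I=\{i_1<\dots<i_j\}}q_{i_1}\cdots q_{i_j}\,t_I(u),
\qquad j=1,\dots,n,
\]
and we set $\tau_0(u)=1$. For a module $M$, let $M[\nu]$ be the subspace of
weight $\nu$ in the twisted case, and the subspace of $\gl(n)$-singular
vectors of weight $\nu$ in the periodic case. It is stable under $\B(C)$. We
need the following consequence of the main theorems of \cite{mtv}.

\begin{prop}\label{prop:mtv}
Let $M$ be a subquotient of $V(b_1)\ot\dots\ot V(b_l)$ with $M[\nu]\ne0$. Put
$d_i=\nu_i$ in the twisted case and $d_i=\nu_i+n-i$ in the periodic case.
There is a column $F(u)$ of monic polynomials of degrees $d_1,\dots,d_n$,
with coefficients in $\B(C)$ depending only on $C$ and $\nu$, such that on
$M[\nu]$ we have
\begin{equation}\label{bax}
\sum_{j=0}^n(-1)^j\,\tau_j(u)\,C^{-j}F(u-j)=0.
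\end{equation}
In the periodic case the $i$-th entry contains no monomials $u^{d_j}$ with
$j\neq i$.
\end{prop}

Here the coefficients of $F(u)$ are found recursively from \eqref{bax}. The
identity is polynomial in the $b_a$, so the theorems of \cite{mtv} are needed
only for generic $b_a$, and it passes to subquotients. Since $\qdet T(u)$
acts as $\prod_a(u-b_a+1)/(u-b_a)$, relation \eqref{bax} gives
\begin{equation}\label{wr}
F(u)\wedge C^{-1}F(u-1)\wedge\dots\wedge C^{1-n}F(u-n+1)
=c\,\prod_{a=1}^l(u-b_a+1),
\end{equation}
where $c\ne0$ depends only on $C$ and $\nu$. By Cramer's rule, the
coefficients of $F(u)$ generate the image of $\B(C)$ in
${\rm End}\,M[\nu]$. We may thus regard a common {\it eigenvalue\/} of
$\B(C)$ as a column $F$ of polynomials with complex coefficients. It is
called {\it simple\/} if its generalized eigenspace is one-dimensional. The
spaces $M[\nu]$ with different $\nu$ have no common eigenvalue, because the
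degrees $d_i$ are determined by the equation \eqref{bax}.

\section{Equations for the spectrum}\label{sec:eq}

Fix integers $r\geq n\geq3$ and put $p=(r-1)n$. Introduce the modules
\[
S=\La^{n-1}(2)*\La^{n-1}(3)*\dots*\La^{n-1}(p+1),\qquad L=S*R,
\]
where $R$ is obtained from $V(1)*V(2)*\dots*V(rn)$ by replacing
$V(in)*V(in+1)$ with $\La^2(in)$ for $i=1,\dots,r-1$. Note that $S$ is the
evaluation module at $p+1$ with the highest weight $(p,\dots,p,0)$. For
$z=(z_1,\dots,z_s)$ set
\[
M(z)=L\ot V(z_1)\ot\dots\ot V(z_s).
\]
Call $z$ {\it admissible\/} if $0,z_1,\dots,z_s$ are distinct modulo $\Z$.
Then $M(z)$ is irreducible, since the parameters of its irreducible tensor
factors lie in different cosets of $\Z$; see e.g.\ \cite{gw}.

Put $\pi(u)=u(u-1)\cdots(u-p)$ and $g(u)=\pi(u-1)/\pi(u)=(u-p-1)/u$. Let
$\si_j(u)=\tau_j(u)\,\pi(u-j)/\pi(u)$ be the transfer matrices built from
$g(u)T(u)$. To a column of polynomials $F$ and an integer $a$ we attach
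vectors $\rho_a,v_a\in\C^n$ by the expansion
\[
f_a(u)=\frac{C^aF(a+u)}{\pi(a+u)}=\rho_a\,u^{-1}+v_a+O(u).
\]
Thus $\rho_a=0$ unless $0\leq a\leq p$. If $F$ is an eigenvalue, then
\begin{equation}\label{rec}
\sum_{j=0}^n(-1)^j\,\si_j(a+u)\,f_{a-j}(u)=0,
\end{equation}
where $\si_j$ now stands for the corresponding scalar function. We also set
\begin{gather*}
W_a=f_a\wedge f_{a-1}\wedge\dots\wedge f_{a-n+1},\qquad
\kappa_i=f_{in-1}\wedge\dots\wedge f_{in-n+1},\\
\eta_i(w)=w\wedge v_{in-1}\wedge\dots\wedge v_{in-n+1},\qquad i=0,\dots,r,
\end{gather*}
so that the $\eta_i$ are linear forms on $\C^n$. A function which is regular
and nonzero at $u=0$ will be called a {\it unit\/}.

The order of $W_a$ at $u=0$ is given by \eqref{wr}. Consider first $S$
tensored with vector representations at non-integer points. The order of
\eqref{wr} at $a$ is the number of pairs of consecutive integers in
$[a-n+1,a]\cap[0,p]$. Hence $W_a$ has a simple pole for $0\leq a<rn$ and is a
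unit for all other $a$. An extra factor $V(b)$ with $b\in\Z$ raises the order
of $W_{b-1}$ by one. In particular, for $M(z)$ with admissible $z$ all the
$W_a$ are units.

\begin{thm}\label{thm:eq}
Let $z$ be admissible and let $F$ be an eigenvalue on $M(z)[\nu]$. Then
\begin{enumerate}
\item[(i)] the vectors $\rho_a$ span a space of dimension at most one;
\item[(ii)] $\eta_i(\rho_a)=0$ for all $a$ and all $i=0,\dots,r$;
\item[(iii)] all the $\si_j$ are regular at every integer $a$ such that
$0<a<rn$ and $n\nmid a$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $M(z)$ is a composition factor of one member of a family of
tensor products. The coefficients of $F(u)$ are commuting matrices which
depend continuously on the parameters of the family. So every eigenvalue on
$M(z)[\nu]$ is a limit of eigenvalues for generic parameters. We apply this
to several families. In each of them $\mathbf V$ denotes a tensor product of
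vector representations at generic points.

(i) Use the family $S\ot\mathbf V$. The only integer pole of $g(u)T(u)$ is
$0$, so the $\si_j$ are regular at all integers $a\geq n$. Furthermore,
$\si_n(a+u)=W_a/W_{a-1}$ is a unit for $0<a<rn$. Taking residues in
\eqref{rec} for $a=rn-1,\dots,n$, we find successively that
$\rho_{p-1},\dots,\rho_0$ are multiples of $\rho_p$. Condition (i) is closed,
so it holds for $M(z)$ and for all the families considered below.

(ii) For $i=0$ use the family $(S*V(1))\ot\mathbf V$. Its first factor is the
evaluation module at $p+1$ with the highest weight $(p+1,p,\dots,p,0)$, so
$\si_1$ is regular at $1$. Now $W_0$ is a unit, while $W_1$ has a pole. Hence
$\rho_0$ and $\rho_1$ are not both zero. The functions
\[
f_0\wedge\kappa_0=W_0,\qquad f_1\wedge\kappa_0=\si_1(1+u)\,W_0
\]
are regular at $0$. So $\eta_0$ annihilates $\rho_0$ and $\rho_1$, and by (i)
it annihilates every $\rho_a$.

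For $i=r$ use the family $(S*V(rn))\ot\mathbf V$. By \eqref{inv}, the diagonal
entries of $(g(u)T(u))^{-1}$ act on the highest vector of $S*V(rn)$ by
\[
1,\quad\frac{u-p}{u-p-1},\quad\dots,\quad\frac{u-p}{u-p-1},\quad
\frac{u}{u-p-1}.
\]
Therefore the two automorphisms recalled after \eqref{inv} turn this
irreducible module into an evaluation module, and $(g(u)T(u))^{-1}$ has its
only pole at $p+1$. By \eqref{comat}, the ratio $\si_{n-1}/\si_n$ for our
family is regular at $p+n-1=rn-1$. Here $W_{rn-1}$ is a unit and $W_{rn-2}$
has a pole, so $\rho_p$ and $\rho_{p-1}$ are not both zero. The functions
\[
\kappa_r\wedge f_p=W_{rn-1},\qquad
\kappa_r\wedge f_{p-1}=\frac{\si_{n-1}(rn-1+u)}{\si_n(rn-1+u)}\,W_{rn-1}
\]
are regular at $0$, and we conclude as before.

For $0<i<r$ use the family $S\ot\La^2(in+t)\ot\mathbf V$ with small generic
$t$. By \eqref{wr} we have $W_{in}(t)=0$ and $W_{in+1}(t)\neq0$. Since $\si_1$
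is regular at $in+1+t$, both functions
\[
f_{in}\wedge\kappa_i=W_{in},\qquad
f_{in+1}\wedge\kappa_i=\si_1(in+1+u)\,W_{in}
\]
vanish at $u=t$. If $\kappa_i(t)$ were nonzero, all the factors of
$W_{in+1}(t)$ would lie in one hyperplane. Hence $\kappa_i(t)=0$. By (i), the
function $\rho_a\wedge\kappa_i(u)$ is holomorphic for $|u|<1$, with the value
$\eta_i(\rho_a)$ at $0$. It vanishes at $t$, and we let $t\to0$.

(iii) Put $E(t)=V(a+t)*V(a+1+t)$. We check first that $M(z)$ is a composition
factor of a member of the family $S\ot E(t)\ot\mathbf V$ with $t=0$. This is
clear if both $V(a)$ and $V(a+1)$ remain in the definition of $R$. Otherwise
that definition contains
\[
H=V(b)*\La^2(b+1)\ \text{ with }a=b,\quad\text{or}\quad
H'=\La^2(b)*V(b+2)\ \text{ with }a=b+1.
\]
These are non-isomorphic composition factors of $V(b)\ot V(b+1)\ot V(b+2)$
with the same highest $\gl(n)$-weight. That weight has multiplicity one in
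$\La^2(b)\ot V(b+2)$, where it belongs to $H'$. Hence $H$ occurs in
$(V(b)*V(b+1))\ot V(b+2)$. In the same way $H'$ occurs in
$V(b)\ot(V(b+1)*V(b+2))$, as required.

The module $E(t)$ is an evaluation module at $a+1+t$. So for generic
parameters the $\si_j$ are regular at $a+t$, while $W_{a-1}(t)=0$. By Cramer's
rule, $\si_j(a+u)W_{a-1}(u)$ is an exterior product of $n$ of the vectors
$f_b$, and by (i) it has at most a simple pole at $0$. Thus
$u\,\si_j(a+u)W_{a-1}(u)$ is holomorphic for $|u|<1$ and vanishes at $t$. In
the limit it vanishes at $0$. This proves (iii), because $W_{a-1}$ is a unit
for $M(z)$.
\end{proof}

We now describe the solutions of these equations. By the {\it jet\/} of $F$
we mean the collection of the vectors $\rho_a$ with $0\leq a\leq p$ and $v_a$
with $-n<a<rn$. In the vector space of all such collections, let $U$ be the
open subset where $v_a,\dots,v_{a-n+1}$ is a basis of $\C^n$ for every
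$a=0,\dots,rn-1$. On $U$ define matrices $N_a$ by
\[
N_a\,v_b=\rho_b\quad\text{for}\quad a-n<b\leq a,\qquad\qquad N_{-1}=N_{rn}=0.
\]
The difference $N_a-N_{a-1}$ annihilates $v_{a-1},\dots,v_{a-n+1}$. Hence
$N_{in}-N_{in-1}=\beta_i\,\eta_i$ for unique columns $\beta_i$. Let $A$ be the
matrix with the rows $\eta_0,\dots,\eta_r$, and $B$ the matrix with the
columns $\beta_0,\dots,\beta_r$.

Let $U'\subset U$ be defined by $N_a=N_{a-1}$ for all $a$ not divisible by
$n$. On $U'$ we have $BA=0$. Conversely, the vectors $v_a$ and any $B$ with
$BA=0$ define a unique point of $U'$, by
$N_a=\sum_{in\leq a}\beta_i\eta_i$ and $\rho_a=N_av_a$. The $\rho_a$ and the
$\beta_i$ then span the same space. Let $Y\subset U'$ be the subset where
$(A,B)$ belongs to
\[
Z=\{(A,B)\mid AB=0,\ BA=0,\ \rk A\leq n-1,\ \rk B\leq1\}.
\]

A point of $Z$ is given by a line $\ell\subset\C^n$, forms $\eta_i$ vanishing
on $\ell$ and vectors $\beta_i\in\ell$, subject to the $n-1$ equations
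$\sum\beta_i\eta_i=0$. Every component of this space of data has dimension at
least $n(r+1)$. The part with $B\ne0$ is a vector bundle of this dimension
over an irreducible base, and the part with $B=0$ has smaller dimension. So
$Z$ is irreducible, of the same dimension $n(r+1)$ as the space of all
matrices $A$. On $U$ the map $(v_a)\mapsto A$ is smooth, and its nonempty
fibers are irreducible. Therefore $Y$, which is nonempty by
Lemma~\ref{lem:point} below, is irreducible of codimension $n(p+1)$ in the
space of jets.

\begin{cor}\label{cor:Y}
Let $F$ be as in Theorem~\ref{thm:eq}.
\begin{enumerate}
\item[(i)] If the jet of $F$ lies in $U$, then either it lies in $Y$ or all the
$\rho_a$ are zero.
\item[(ii)] If at each of the points $0,n,\dots,rn$ some $\si_j$ has a pole,
then the jet of $F$ lies in the closure of $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
If all the $\rho_a$ vanish, then the $\si_j$ have no integer poles, since the
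$W_a$ are units. So assume that the $\rho_a$ span a line $\ell$. All the $f_a$
belong to the lattice $\Gamma=\C[[u]]^n+u^{-1}\ell$. The image of $f_a$ in
$\Gamma/u\Gamma=\ell\oplus\C^n/\ell$ is $\bar f_a=(\rho_a,v_a+\ell)$. Since
$W_a$ is a unit, $f_a,\dots,f_{a-n+1}$ generate a sublattice of colength one.
It is the preimage of the hyperplane $P_a$ spanned by
$\bar f_a,\dots,\bar f_{a-n+1}$. We have $P_{-1}=P_{rn}=0\oplus\C^n/\ell$. By
\eqref{rec}, $P_a=P_{a-1}$ if and only if all the $\si_j$ are regular at $a$.

On $U$ the space $P_a$ is the image of the map $w\mapsto(N_aw,w+\ell)$. As it
is a hyperplane, $N_a$ annihilates $\ell$ and $P_a$ is the graph of $N_a$. Now
(i) follows from Theorem~\ref{thm:eq}.

Under the hypothesis of (ii), the jet belongs to the set $Y^*$ of all jets
with the following property. There are a line $\ell$ containing all the
$\rho_a$ and hyperplanes $\Pi_0,\dots,\Pi_{r+1}$ in $\ell\oplus\C^n/\ell$ such
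that
\[
\Pi_0=\Pi_{r+1}=0\oplus\C^n/\ell,\qquad \Pi_i\neq\Pi_{i+1},\qquad
\bar f_a\in\Pi_i\ \text{ for }\ |a-(i-1)n|<n.
\]
Each $\bar f_a$ is confined here to one hyperplane or to the intersection of
two distinct ones. So $Y^*$ is the image of a vector bundle over an
irreducible variety, and it is irreducible. The description of the
hyperplanes as graphs shows that $Y^*\cap U$ is the subset of $Y$ where all
the $\beta_i$ are nonzero. This subset is nonempty, hence dense in $Y^*$.
\end{proof}

\section{Degenerate eigenspaces}\label{sec:deg}

From now on we take
\[
d=2(r+1)n,\qquad \nu=(d,\dots,d),\qquad s=n(d-p-1).
\]
The columns $F$ of the shape prescribed by Proposition~\ref{prop:mtv} form an
affine space $\Omega$ of dimension $nd$: each entry is a fixed monomial plus
an arbitrary polynomial of degree less than $d$. The jet amounts to the
values and first derivatives of $F$ at $0,\dots,p$ and its values at $2n-2$
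further points. These are $2rn\leq d$ interpolation conditions on each entry,
so taking the jet is a surjective affine map. The preimage
$\Yc\subset\Omega$ of $Y$ is thus irreducible of dimension $s$.

\begin{lem}\label{lem:point}
There exists $F^0\in\Omega$ such that its jet lies in $U$, all the $\rho_a$
vanish, $\rk A=n-2$, and $W_0(u)=c\prod_{a=1}^s(u-z^0_a+1)$ with admissible
$z^0$. In particular, $F^0\in\Yc$.
\end{lem}

\begin{proof}
Fix a surjection $e:\{0,\dots,r\}\to\{1,\dots,n-2\}$. Let
$\Omega'\subset\Omega$ be the affine subspace where all the $\rho_a$ vanish
and, for each $i$, the coordinate number $e(i)$ of $v_a$ vanishes for
$in-n<a<in$. These conditions say that each entry of $F$ is divisible by a
fixed polynomial of degree at most $2rn$ with integer roots. Since
$d=2rn+2n$, we can still impose $2n$ interpolation conditions on each
quotient. On $\Omega'$ the function $W_0$ is a polynomial of degree $s$ with
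the leading coefficient $c$.

For an integer $m$, the value $W_0(m)$ is a determinant whose entries are
independent, apart from some forced zeros. Each column has at most one forced
zero, and the column attached to a multiple of $n$ has none. Hence $W_0(m)$
does not vanish identically on $\Omega'$.

Now fix an integer $m\geq1$. For $u$ outside a finite set of integers,
$W_0(u)$ and $W_0(u+m)$ are nonzero multiples of two different maximal minors
of a matrix with independent entries. Their common zeros have codimension two
in $\Omega'$. The same holds for $W_0(u)$ and its derivative in $u$. As $u$
varies, these loci remain inside a proper subvariety of $\Omega'$.

Choose $F^0$ outside the countably many proper subvarieties so obtained. Then
$z^0$ is admissible and the jet lies in $U$. The form $\eta_i$ is a nonzero
multiple of the coordinate number $e(i)$, so that $\rk A=n-2$.
\end{proof}

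\begin{lem}\label{lem:simple}
Every $F$ in a Zariski dense open subset of $\Yc$ is a simple eigenvalue on
$M(z)[\nu]$ for some $z\in\C^s$, and also for all permutations of this $z$.
\end{lem}

\begin{proof}
Conjugating $C$ by a permutation matrix only renumbers the coordinates. Among
three nonzero numbers there are two whose ratio is not negative real, so we
may assume this of $q_1/q_2$.

The highest vector of $L$ spans its weight space and so gives a simple
eigenvalue. By \eqref{hv}, for this eigenvalue
\[
\sum_{j=0}^n(-1)^j\si_j(u)\,e^{-j\partial_u}
=\big(1-q_1\,\mu_1(u)\,e^{-\partial_u}\big)\cdots
\big(1-q_n\,\mu_n(u)\,e^{-\partial_u}\big),
\]
where $\mu_i=g\la_i$. Explicitly, $\mu_n=g$, $\mu_i=(u-1)/u$ for $2<i<n$, and
\[
\mu_1=\frac{u-1}{u-rn}\,\prod_{i=1}^{r-1}\Big(1-\frac1{u-in}\Big),\qquad
\mu_2=\frac{u-1}{u}\,\prod_{i=1}^{r-1}\Big(1+\frac1{u-in}\Big).
\]
Both $\mu_1$ and $\mu_2$ have positive residues at $n,\dots,(r-1)n$, and only
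$\mu_1$ has a pole at $rn$. So $\si_1=\sum q_i\mu_i$ has poles at
$n,\dots,rn$. The last factor of the operator annihilates $q_n^u/\pi(u)$,
which has a pole at $0$ and none at the negative integers. Hence some $\si_j$
has a pole at $0$. Thus our eigenvalue satisfies the hypothesis of
Corollary~\ref{cor:Y}(ii).

We now add the vector representations one at a time. Let $M$ be the module
obtained so far. As $w\to\infty$, the transfer matrices of $M\ot V(w)$ tend
to $\tau_j(u)\ot1$, locally uniformly in $u$ away from the poles. For the
limiting action, $(M\ot\C^n)[\gamma]$ is isomorphic to
$\bigoplus_iM[\gamma-\varepsilon_i]$, where the $\varepsilon_i$ are the
weights of $\C^n$ and $\gamma$ is dominant. The summands have no common
eigenvalues. So a simple eigenvalue on one summand deforms to a simple
eigenvalue on $(M\ot V(w))[\gamma]$ for large $w$, and the poles of the
$\si_j$ persist.

The highest $\gl(n)$-weight of $L$ is $(p+rn-r+1,\,p+r-1,\,p,\dots,p,0)$. Its
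Young diagram has $n(p+1)$ boxes and is contained in that of $\nu$. After $s$
steps we get an admissible $z$ and a simple eigenvalue on $M(z)[\nu]$ with the
required poles. It extends to a holomorphic family of such eigenvalues for
all nearby $z$. By \eqref{wr} this family is $s$-dimensional. By
Corollary~\ref{cor:Y}(ii) it lies in the closure of $\Yc$, and so it is
Zariski dense there. It remains to note that the set of all $F$ which are
simple eigenvalues for some $z$ is constructible, and that permuting the
$z_a$ does not change the composition factors of $M(z)$.
\end{proof}

Next we determine the singularity of $\Yc$ at $F^0$. Put $k=r-n+3\geq3$. Near
a matrix of rank $n-2$, row and column operations bring $A$ to the block form
${\rm diag}(1_{n-2},A')$, where $A'$ is a Schur complement of size
$k\times2$. The equations of $Z$ then force $B={\rm diag}(0,B')$. The
remaining conditions are $A'B'=0$, $B'A'=0$, $\rk A'\leq1$ and $\rk B'\leq1$.
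Their solutions are
\[
A'=\alpha\,(x_2,\,-x_1),\qquad B'=\binom{x_1}{x_2}\,\beta,\qquad
\beta\alpha=0,
\]
with a column $\alpha$ and a row $\beta$ of length $k$. They form the affine
cone $K$ over the Segre embedding of $E=\PP^1\times Q$, where
$Q\subset\PP^{2k-1}$ is a smooth quadric. The map $\Yc\to Z$ is smooth, so the
germ of $\Yc$ at $F^0$ is the product of the germ $(K,0)$ and a smooth germ.

\begin{lem}\label{lem:cone}
Let $\mathcal R=\widehat\Oc_{K,0}[[t_1,\dots,t_h]]$, and let $\omega$ be its
canonical module. Suppose that $\Nc$ is a maximal Cohen--Macaulay
$\mathcal R$-module of rank one such that
$\Nc\cong{\rm Hom}_{\mathcal R}(\Nc,\omega)$. Then $\Nc$ needs at least $k-1$
generators.
\end{lem}

\begin{proof}
The blow-up of the vertex of $K$ is the total space of the line bundle
$\Oc(-1,-1)$ on $E$. Its base change $X\to{\rm Spec}\,\mathcal R$ is a regular
scheme with the closed fiber $E$ and an irreducible exceptional divisor $D$.
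The complement $X\setminus D$ is the regular locus of
${\rm Spec}\,\mathcal R$, and $\Nc$ restricts to a line bundle on it. Extend
this bundle to a line bundle $\Lc$ on $X$. Since $\dim Q\geq4$, we have
${\rm Pic}\,E=\Z^2$. After twisting by a multiple of $D$ we may assume that
$\Lc|_E=\Oc(a,0)$.

By self-duality, $\Lc^{\ot2}$ differs from the canonical bundle of $X$ by a
multiple of $D$. The canonical bundle of $E$ is $\Oc(-2,2-2k)$, and $D$
restricts to $\Oc(-1,-1)$. Comparing the differences of the two degrees, we
get $2a=2k-4$.

As $\Nc$ is Cohen--Macaulay, $\Nc=H^0(X\setminus D,\Lc)$. These sections have
no pole along $D$, because $H^0(E,\Oc(a-j,-j))=0$ for $j>0$. Hence
$\Nc=H^0(X,\Lc)$. Filter $\Lc$ by the powers of the ideal of $E$. The
successive quotients are sums of the bundles $\Oc(a+j,j)$ with $j\geq0$, whose
first cohomology vanishes. By the theorem on formal functions, the
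restriction map $\Nc\to H^0(E,\Oc(a,0))$ is surjective. Its target has
dimension $a+1=k-1$ and is annihilated by the maximal ideal of $\mathcal R$.
\end{proof}

\begin{thm}\label{thm:main}
Let $r\geq n\geq3$, and let $C$ be the identity matrix or a diagonal matrix
with distinct nonzero entries. For $z^0$ as in Lemma~\ref{lem:point}, the
$\Y(\gl(n))$-module $M(z^0)$ is irreducible, and $\B(C)$ has a common
eigenspace of dimension at least $r-n+2$ in $M(z^0)[\nu]$. Moreover, the
$\B(C)$-module $M(z^0)[\nu]$ needs at least $r-n+2$ generators, so it has no
cyclic vector.
\end{thm}

\begin{proof}
The module is irreducible because $z^0$ is admissible. The vector space
$M(z)[\nu]$ does not depend on $z$, so it defines a trivial vector bundle on
$\C^s$. The coefficients of $F(u)$ are commuting endomorphisms of this bundle.
They make it a coherent analytic sheaf on $\C^s\times\Omega$, supported on the
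pairs $(z,F)$ such that $F$ is an eigenvalue on $M(z)[\nu]$. Let $\Mc$ be its
stalk at $(z^0,F^0)$. It is a free module of finite rank over the local ring
$\Oc$ of $\C^s$ at $z^0$, and hence it is Cohen--Macaulay.

The numbers $z^0_a-1$ are simple roots of \eqref{wr}. So near $(z^0,F^0)$ the
$z_a$ are holomorphic functions of $F$ on the support, and we may regard the
support of $\Mc$ as a germ in $\Omega$. Admissibility is an open condition.
By Corollary~\ref{cor:Y}(i), the support is contained in $\Yc\cup\Yc_0$, where
$\Yc_0$ is given by the vanishing of all the $\rho_a$. By
Lemma~\ref{lem:simple}, it contains the irreducible germ $\Yc$, and $\Mc$ has
length one at the generic point of $\Yc$.

In the cone $K$ the equation $B'=0$ has codimension $k-1\geq2$. So
$\Yc\cap\Yc_0$ has dimension at most $s-2$. Removing such a subset does not
change the sections of a Cohen--Macaulay module of dimension $s$. Therefore
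$\Mc=\Nc\oplus\Nc_0$, where $\Nc$ is supported on $\Yc$ and $\Nc_0$, possibly
zero, on $\Yc_0$. The Cohen--Macaulay module $\Nc$ has a single associated
prime and has length one there. It is thus a maximal Cohen--Macaulay module
of rank one over the reduced local ring $\mathcal R$ of $\Yc$ at $F^0$.

The map $t_{ij}(u)\mapsto t_{ji}(u)$ is an anti-automorphism of the Yangian
which fixes every $t_I(u)$. For admissible $z$, the bilinear forms on the
irreducible module $M(z)$ which are contravariant for this map form a
one-dimensional space, spanned by a nondegenerate form. They are the
solutions of a linear system of constant rank, so near $z^0$ the form can be
chosen to depend holomorphically on $z$. Its restriction to $M(z)[\nu]$ is
nondegenerate, and all elements of $\B(C)$ are self-adjoint. Hence
$\Mc\cong{\rm Hom}_{\Oc}(\Mc,\Oc)$. This isomorphism respects supports, which
gives
\[
\Nc\cong{\rm Hom}_{\Oc}(\Nc,\Oc)\cong
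{\rm Hom}_{\mathcal R}(\Nc,\omega_{\mathcal R}).
\]

We can now apply Lemma~\ref{lem:cone} to the completion of $\Nc$. It shows
that the fiber of $\Mc$ at $(z^0,F^0)$ has dimension at least $k-1=r-n+2$.
This fiber is the largest quotient of $M(z^0)[\nu]$ on which $\B(C)$ acts by
the eigenvalue $F^0$, and the bound for the number of generators follows. The
contravariant form identifies the dual of this quotient with the eigenspace
of $F^0$.
\end{proof}

Finally, consider the Yangian of $\gl(n|m)$, and let $C$ be a matrix of size
$n+m$ of either of our two kinds. The Bethe subalgebra is generated by the
coefficients of the Berezinian of $X=1-C\,T(u)\,e^{-\partial_u}$. As in
\cite{mr}, this Berezinian factorizes:
\begin{equation}\label{ber}
{\rm Ber}\,X=|X^{(1)}|_{11}\cdots|X^{(n)}|_{nn}\,
|X^{(n+1)}|^{-1}_{n+1,n+1}\cdots|X^{(n+m)}|^{-1}_{n+m,n+m},
\end{equation}
where $X^{(j)}$ is the upper left corner of size $j$; see \cite{mrag}. The
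product of the first $n$ factors is $\sum_j(-1)^j\tau_j(u)\,e^{-j\partial_u}$.

\begin{cor}\label{cor:super}
For $n\geq3$ and any $m$, the Bethe subalgebra of $\Y(\gl(n|m))$ has common
eigenspaces of arbitrarily large dimension in finite-dimensional irreducible
modules. For $C=1$ this holds within the subspaces of singular vectors.
\end{cor}

\begin{proof}
Extend the highest weight of $M(z^0)$ by $m$ components equal to $1$. The
corresponding irreducible module is finite-dimensional~\cite{z}. Let $M'$ be
its subspace on which $E_{11}+\dots+E_{nn}$ has the largest eigenvalue. It is
annihilated by the $t_{ij}(u)$ with $i\leq n<j$. By the defining relations,
the two diagonal blocks of $T(u)$ commute on $M'$. They act irreducibly,
because they generate $M'$ from the highest vector and a vector of $M'$ which
is highest for both is highest for the whole Yangian. Hence $M'\cong M(z^0)$,
and $t_{ij}(u)$ acts on it as $\delta_{ij}$ for $i,j>n$.

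Expand each of the last $m$ quasideterminants in \eqref{ber} over paths. The
last arrow of any path of length at least two annihilates $M'$. So
$|X^{(j)}|_{jj}$ acts on $M'$ as $1-q_j\,e^{-\partial_u}$ for $j>n$. The
eigenspace of Theorem~\ref{thm:main} is therefore contained in a common
eigenspace of all coefficients of \eqref{ber}. For $C=1$ its vectors are
singular for $\gl(n|m)$.
\end{proof}

\begin{example}
For $n=r=3$ we have $p=6$, $s=51$ and
\begin{multline*}
L=\La^2(2)*\La^2(3)*\dots*\La^2(7)\\
{}*V(1)*V(2)*\La^2(3)*V(5)*\La^2(6)*V(8)*V(9).
\end{multline*}
On $Y$ the four lines in $\PP^2$ spanned by the pairs $(v_{-2},v_{-1})$,
$(v_1,v_2)$, $(v_4,v_5)$ and $(v_7,v_8)$ pass through a common point. At
$F^0$ the four lines coincide, and the eigenspace has dimension at least two.
\end{example}

\end{document}
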